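\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\pz}{\pi_0^{\mathbb A^1}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short computation of the $\mathbb A^1$-connected components of affine quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balwe and Gupta proved that, in characteristic $0$, the field-valued sections of $\pz$ of a smooth affine quadric are reached after two iterations of the functor $\cS$ of naive $\A^1$-connected components. We give a short proof of their theorem. It rests on one explicit invariant of the points of the quadric and one induction on the number of iterations. A Newton polygon takes the place of resolution of indeterminacy on surfaces. We also recover their characterization of the $\A^1$-connected affine quadrics.
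\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth variety over a field $k$. The first invariant of $X$ in the $\A^1$-homotopy category of Morel and Voevodsky \cite{MV} is its sheaf $\pz(X)$ of $\A^1$-connected components. A more geometric approximation, due to Asok and Morel \cite{AM}, is the sheaf $\cS(X)$, in which sections joined by a chain of affine lines are identified. The construction $\cS$ can be repeated, and there are canonical epimorphisms \cite{BHS}
\[
X\to\cS(X)\to\pz(X)\to\cL(X):=\varinjlim_m\cS^m(X).
\]
Balwe, Rani and Sawant \cite{BRS} showed that the last map is bijective on finitely generated separable extensions of $k$.

One may therefore ask how many iterations a given variety requires on fields. For proper varieties, one is enough \cite{AM,BHS}. Gupta \cite{Gupta} showed that no bound holds for all varieties. Balwe and Gupta \cite{BG} answered the question for affine quadrics. For a regular quadratic form $\psi$ in $n$ variables, write $Q^\psi\subset\A^n_k$ for the hypersurface $\psi=1$, and $D(\psi)$ for the set of nonzero values of $\psi$. The purpose of this note is to give a simpler proof of their main result.

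\begin{theorem}[{\cite[Theorem 1.1]{BG}}]\label{main}
Let $\psi$ be a regular quadratic form in $n\geq3$ variables over a field $k$ of characteristic $0$, and let $F$ be a finitely generated extension of $k$.
\begin{enumerate}
\item Suppose that $\psi$ is isotropic. Then $\psi\cong\langle1\rangle\perp-\phi$ for a form $\phi$ of dimension $n-1$, and
\[
\pz(Q^\psi)(F)=\cS(Q^\psi)(F)\cong F^*/\langle D(\phi_F)\rangle .
\]
\item Suppose that $\psi$ is anisotropic. Then
\[
\pz(Q^\psi)(F)=\cS^2(Q^\psi)(F).
\]
If $Q^\psi(k)\neq\emptyset$, then $\cS(Q^\psi)(k)\to\cS^2(Q^\psi)(k)$ is not injective.
\end{enumerate}
\end{theorem}

The condition $Q^\psi(k)\ne\emptyset$ in the last sentence is a standing assumption in \cite[\S4.2]{BG}. It cannot be omitted, since without it both sets are empty.

We also deduce the second result of that paper. Here $i_0$ denotes the Witt index, and $i_1(\psi)$ is the Witt index of an anisotropic form $\psi$ over the function field $k(\psi)$ of its projective quadric.

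\begin{theorem}[{\cite[Theorem 1.2]{BG}}]\label{connected}
Let $k$ and $\psi$ be as in Theorem \ref{main}, and put $\kappa=\psi\perp\langle-1\rangle$. The quadric $Q^\psi$ is $\A^1$-connected exactly in the following two cases:
\begin{enumerate}
\item $i_0(\kappa)\geq2$;
\item $i_0(\kappa)=1$, $i_0(\psi)=0$ and $i_1(\psi)\geq2$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main} in \cite{BG} goes one iteration at a time. In the isotropic case it computes $\cS$ and shows that $\cS=\cS^2$ on fields. It carries this information to the anisotropic case by comparing valuations in two coordinate systems, and computes $\cS^2$. Finally it proves that $\cS^2=\cS^3$ on fields by resolving the indeterminacy of rational maps on surfaces.

Our argument differs in two main respects. First, we write the quadric as $(x-1)(x+1)=\phi(y)$ and attach to \emph{every} point, over \emph{every} field, the class $\theta$ of $2(x\pm1)$ modulo the values of $\phi$. Over a local ring one of $x\pm1$ is a unit, so $\theta$ is visibly compatible with specialization, and no comparison of valuations is needed. Second, we show by a Newton polygon that chains of rational curves with constant $\theta$ specialize to chains of the same kind. A single induction (Proposition \ref{induction}) then treats all the iterations in both cases. An explicit curve gives the non-injectivity in Theorem \ref{main}(2).

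Several ingredients come from \cite{BG}: the notion of a good rational curve, the use of the Quadratic Value Theorem, the model $uv=\phi(1,z)$ in the isotropic case, and the idea of filling the poles of a good curve with constant maps. We prove everything that we need about them. Induction on local lifts of homotopies is the method of ghost homotopies of \cite{BHS}, which was related to $R$-equivalence on anisotropic groups in \cite{BS}. The invariant $\theta$ is a form of the classical spinor norm. Lemma \ref{newton} is modelled on the specialization theorem for $R$-equivalence (see \cite{Kollar}), and degenerating a curve along the edges of a Newton polygon is a classical device. Apart from basic facts about sheaves and quadratic forms, the only result quoted in the proof of Theorem \ref{main} is the general theorem of \cite{BRS} mentioned above.

\section{Preliminaries}

Throughout, $k$ has characteristic $0$.

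\subsection{Preliminaries on $\A^1$-connected components}

A \emph{sheaf} is a Nisnevich sheaf of sets on smooth $k$-schemes. As usual, we evaluate sheaves on filtered colimits of smooth $k$-algebras by taking the colimit of the values. This applies to every field $F\supset k$, to $F[t]$, and to the localizations and henselizations of $F[t]$.

For a sheaf $\cF$, the sheaf $\cS(\cF)$ is associated with the presheaf $U\mapsto\cF(U)/\!\sim$, where $\sim$ is the equivalence relation generated by $h(0)\sim h(1)$ for $h\in\cF(\A^1\times U)$. We put $\cS^0(\cF)=\cF$ and write $[P]_m$ for the image of a section $P$ in $\cS^m(\cF)$. Sheafification does not change values on henselian local rings. Hence:
\begin{itemize}
\item $\cF(R)\to\cS^m(\cF)(R)$ is surjective when $R$ is henselian local, in particular when $R$ is a field;
\item for a field $F$, the set $\cS^{m+1}(\cF)(F)$ is the quotient of $\cS^m(\cF)(F)$ by the equivalence relation generated by $h(0)\sim h(1)$ for $h\in\cS^m(\cF)(\A^1_F)$.
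\end{itemize}

\begin{notation}
For a closed point $p$ of $\A^1_F$, let $F(p)$ be its residue field, $\cO_p$ its henselian local ring, and $K_p$ the fraction field of $\cO_p$. By Hensel's lemma, $F(p)$ embeds in $\cO_p$ as an $F$-algebra.
\end{notation}

The following is the usual form of Nisnevich gluing on a line.

\begin{lemma}\label{glue}
Let $\cF$ be a sheaf, $U\subset\A^1_F$ a dense open subset and $h\in\cF(U)$. If for every $p\notin U$ the image of $h$ in $\cF(K_p)$ comes from $\cF(\cO_p)$, then $h$ extends to $\A^1_F$.
\end{lemma}

\begin{proof}
Each $p\notin U$ has a connected \'etale neighbourhood $(V_p,p')$ with $F(p')=F(p)$, carrying a section $h_p$ that agrees with $h$ on a dense open subset. After removing finitely many closed points from $V_p$, we may assume that $V_p\setminus\{p'\}$ maps to $U$ and that $h_p=h$ on it. Then $U$ and $\coprod V_p$ form an elementary Nisnevich cover, and the sections glue.
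\end{proof}

We quote two general results. The second is needed only in Section \ref{sec:connected}.

\begin{theorem}[{\cite[Theorem 1.1]{BRS}}]\label{brs}
For every sheaf $\cF$ and every finitely generated extension $F/k$, the map $\pz(\cF)(F)\to\varinjlim_m\cS^m(\cF)(F)$ is bijective.
\end{theorem}

\begin{lemma}[{\cite[Lemma 6.1.3]{Morel}}]\label{morel}
A sheaf $\cF$ is $\A^1$-connected, meaning that $\pz(\cF)=*$, as soon as $\pz(\cF)(F)$ is a single point for all finitely generated $F/k$.
\end{lemma}

\subsection{Preliminaries on quadratic forms}

Let $q$ be a regular quadratic form of positive dimension over a field $F\supset k$. The subgroup $\langle D(q)\rangle\subset F^*$ generated by its nonzero values contains all squares. If $q$ is isotropic, then $D(q)=F^*$.

\begin{lemma}\label{dvr}
Let $R\supset F$ be a discrete valuation ring with uniformizer $\varpi$, fraction field $K$ and residue field $E$. Assume that $q_E$ is anisotropic.
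\begin{enumerate}
\item The form $q_K$ is anisotropic, and a vector $y$ over $K$ with $q(y)\in R$ has all its coordinates in $R$.
\item Every element of $\langle D(q_K)\rangle$ can be written as $\varpi^{2j}c$, with $j\in\mathbb Z$, $c\in R^*$ and $\bar c\in\langle D(q_E)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero vector is of the form $y=\varpi^jy_0$, where $y_0$ has coordinates in $R$ and $\bar y_0\neq0$. Then $q(y)=\varpi^{2j}q(y_0)$, and $q(y_0)$ is a unit with residue $q(\bar y_0)$. Both statements follow.
\end{proof}

In particular, an anisotropic form over $F$ stays anisotropic over $F(t)$ and $F((s))$. Next we recall one direction of the Quadratic Value Theorem \cite[Theorem 18.3]{EKM}, with its classical proof.

\begin{proposition}\label{qvt}
Suppose that $c\in F(t)^*$ has even order at every closed point $p\in\A^1_F$ for which $q_{F(p)}$ is anisotropic. Then $c$ lies in the group $G=F^*\cdot\langle D(q_{F(t)})\rangle$.
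\end{proposition}

\begin{proof}
We may assume that $q$ is anisotropic. Since $G$ contains constants and squares, it is enough to show that it contains every irreducible polynomial $p$ such that $q$ is isotropic over $F[t]/(p)$. We use induction on $\deg p$. Lift a nonzero isotropic vector to a vector $y$ of polynomials of degree less than $\deg p$. After dividing by their greatest common divisor, we may assume that the entries of $y$ are coprime. Then $q(y)=pr$ with $r\neq0$ and $\deg r<\deg p$. Modulo any irreducible factor of $r$, the vector $y$ is nonzero and isotropic. So $r\in G$ by induction, and hence $p\in G$.
\end{proof}

Two facts about the first Witt index will be used in Section \ref{sec:connected}, and nowhere else.

\begin{proposition}\label{witt}
Let $q$ be an anisotropic form over $k$ of dimension at least $3$.
\begin{enumerate}
\item If $q_F$ is isotropic for an extension $F/k$, then $i_0(q_F)\geq i_1(q)$ \textup{\cite[Corollary 25.3]{EKM}}.
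\item A subform of $q$ of codimension at least $i_1(q)$ stays anisotropic over $k(q)$ \textup{\cite[Corollary 4.9]{Vishik}}.
\end{enumerate}
\end{proposition}

\section{An invariant of points on affine quadrics}

\begin{notation}\label{setup}
Let $\psi$ be a regular form over $k$ in $n\geq3$ variables, and put $Q=Q^\psi$. Fix an extension $k_0/k$ with $Q(k_0)\ne\emptyset$. From now on all fields and rings are $k_0$-algebras, while sheaves are still taken over $k$. Since $\psi_{k_0}$ represents $1$, we can choose coordinates over $k_0$ in which $\psi=x^2-\phi(y)$, with $\phi$ regular of dimension $n-1$. The equation of $Q$ becomes
\[
(x-1)(x+1)=\phi(y).
\]
For a field $F$, put $N(F)=\langle D(\phi_F)\rangle$ and $A(F)=F^*/N(F)$.
\end{notation}

\begin{definition}
For $P=(x,y)\in Q(F)$, let $\theta(P)\in A(F)$ be the class of $2(x+1)$ or $2(x-1)$, whichever is nonzero.
\end{definition}

If both are nonzero, their product is $\phi(2y)\in N(F)$, so they have the same class. Thus $\theta$ is well defined, and it commutes with field extensions.

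\begin{remark}
Let $e=(1,0)$ and suppose that $x\ne-1$. The reflection along $e$, followed by the reflection along $P+e$, takes $e$ to $P$. The spinor norm of this rotation is $\psi(P+e)=2(x+1)$. This explains the definition, but we shall not use it.
\end{remark}

\begin{lemma}\label{special}
Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $E$. Let $P\in Q(R)$ have reduction $\bar P\in Q(E)$, and let $c\in K^*$ represent $\theta(P)\in A(K)$.
\begin{enumerate}
\item If $\phi_E$ is anisotropic, then $c$ has even valuation.
\item If $c\in R^*$, then $\bar c$ represents $\theta(\bar P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=(x,y)$. One of $2(x+1)$ and $2(x-1)$ is a unit $c_0$, because their difference is $4$. Then $c/c_0\in N(K)$, and $\bar c_0$ represents $\theta(\bar P)$. If $\phi_E$ is anisotropic, both statements follow from Lemma \ref{dvr}(2). Otherwise $A(E)$ is trivial and there is nothing to prove.
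\end{proof}

The next definition is that of \cite[\S4.2]{BG}, except that we allow constant curves.

\begin{definition}
A \emph{rational curve} over $F$ is an element $f\in Q(F(t))$. It is \emph{good} if $\theta(f)\in A(F(t))$ is represented by an element of $F^*$.
\end{definition}

Goodness is preserved by extensions of $F$ and by automorphisms of $\PP^1_F$. It can be checked locally.

\begin{lemma}\label{local}
Let $f$ be a rational curve over $F$. Suppose that, for every closed point $p\in\A^1_F$ with $\phi_{F(p)}$ anisotropic, there is $g_p\in Q(\cO_p)$ such that $\theta(f)=\theta(g_p)$ in $A(K_p)$. Then $f$ is good.
\end{lemma}

\begin{proof}
By Lemma \ref{special}(1), a representative of $\theta(f)$ in $F(t)^*$ has even order at every such $p$. Apply Proposition \ref{qvt}.
\end{proof}

\section{$\A^1$-connected components of quadric hypersurfaces}

We keep Notation \ref{setup}. In \S\ref{sec:iso} and \S\ref{sec:aniso} we construct homotopies, using one iteration of $\cS$ when $\psi_F$ is isotropic and two when it is anisotropic. In \S\ref{sec:stab} we show that further iterations identify no more points.

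\subsection{The isotropic case}\label{sec:iso}

\begin{proposition}\label{iso}
Suppose that $\psi_F$ is isotropic. Then $\theta\colon Q(F)\to A(F)$ is surjective, and $\theta(P)=\theta(P')$ implies $[P]_1=[P']_1$.
\end{proposition}

\begin{proof}
Since $x^2-\phi(y)$ is isotropic, $\phi_F$ either represents $1$ or is isotropic, and in the latter case it represents $1$ as well. After a linear change of $y$, we may therefore write $y=(w,z)$ and $\phi(w,z)=w^2+\phi'(z)$, where $z$ has $n-2\geq1$ coordinates. With $u=x+w$ and $v=x-w$, the equation of $Q_F$ is
\[
uv=\phi(1,z).
\]
We write points as $(u,v,z)$. On $Q_F$ we have
\[
u\cdot2(x\pm1)=u(u+v\pm2)=\phi(u\pm1,z).
\]
So $\theta(u,v,z)$ is the class of $u$ whenever $u\neq0$. The points $(a,a^{-1},0)$ show that $\theta$ is surjective.

For $a\in F^*$, the subvarieties $\{u=a\}$ and $\{v=a\}$ are affine spaces with coordinate $z$. Thus the $F$-points of each have a single class in $\cS(Q)(F)$. Let $C(a)$ be the class of $\{u=a\}$.

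We claim that $C(a)=C(ac)$ for all $c\in D(\phi_F)$. The affine quadric $\phi=c$ is smooth and geometrically irreducible, has positive dimension, and has an $F$-point. Its $F$-points are therefore Zariski dense. So we can write $c=\phi(d,z)$ with $d^2\neq c$ and $2d\neq c+1$. Put
\[
\beta=\phi'(z)=c-d^2,\qquad z_1=\frac{d-1}{\beta}\,z,\qquad z_2=\frac{c-d}{\beta}\,z.
\]
Expanding gives
\[
\phi(1,z_1)=\frac{c+1-2d}{\beta}\neq0,\qquad \phi(1,z_2)=c\cdot\frac{c+1-2d}{\beta}.
\]
With $b=\phi(1,z_1)/a$, the affine space $\{v=b\}$ thus contains both $(a,b,z_1)$ and $(ac,b,z_2)$. This proves the claim.

It follows that $C(a)$ depends only on the class of $a$ in $A(F)$. This settles the proposition for points with $u\neq0$. Finally, suppose that there is a point $(0,v,z)\in Q(F)$. Then $\phi(1,z)=0$, so $A(F)$ is trivial and all the classes $C(a)$ coincide. The line $t\mapsto(0,t,z)$ joins this point to the affine space $\{v=1\}$, which contains $(1,1,0)$. So its class is $C(1)$.
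\end{proof}

\subsection{The anisotropic case}\label{sec:aniso}

In this subsection $\psi_F$ is anisotropic. By Lemma \ref{dvr}(1), a rational curve over $F$ is regular at every closed point $p\in\PP^1_F$ for which $\psi_{F(p)}$ is anisotropic. In particular, it has a value in $Q(F)$ at every point of $\PP^1(F)$.

\begin{definition}
Let $\approx$ be the equivalence relation on $Q(F)$ generated by $f(a)\approx f(b)$, for good rational curves $f$ over $F$ and $a,b\in\PP^1(F)$.
\end{definition}

\begin{proposition}\label{aniso}
If $P\approx P'$ in $Q(F)$, then $[P]_2=[P']_2$.
\end{proposition}

\begin{proof}
After a change of parameter, it is enough to show that $[f(0)]_2=[f(1)]_2$ for a good curve $f$. Let $c\in F^*$ represent $\theta(f)$, and let $U\subset\A^1_F$ be the open set on which $f$ is regular. If $p\notin U$, then $\psi$ is isotropic over $F(p)$, and hence over $K_p$. By Proposition \ref{iso}, there is a point $P_p\in Q(F(p))\subset Q(\cO_p)$ whose invariant is the class of $c$. The same proposition over $K_p$ gives $[f]_1=[P_p]_1$ in $\cS(Q)(K_p)$. By Lemma \ref{glue}, the section $[f]_1\in\cS(Q)(U)$ extends to $\A^1_F$. Since $0,1\in U$, this extension joins $[f(0)]_1$ to $[f(1)]_1$.
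\end{proof}

\begin{lemma}\label{strict}
The map $\cS(Q)(F)\to\cS^2(Q)(F)$ is not injective.
\end{lemma}

\begin{proof}
A morphism $\A^1_F\to Q$ is also regular at $\infty$, so it is constant because $Q$ is affine. Hence $\cS(Q)(F)=Q(F)$. Choose a vector $y_0$ over $F$ with $\beta=\phi(y_0)\neq0$, and put
\[
x=\frac{1+\beta t^2}{1-\beta t^2},\qquad y=\frac{2t\,y_0}{1-\beta t^2},\qquad f=(2x^2-1,\;2xy).
\]
Then $x^2-\phi(y)=1$, and it follows that $f\in Q(F(t))$. The invariant $\theta(f)$ is the class of the square $4x^2$, so $f$ is good. Since $f$ is not constant, it takes two distinct values in $Q(F)$. These have the same image in $\cS^2(Q)(F)$ by Proposition \ref{aniso}.
\end{proof}

By Lemma \ref{dvr}(1), we have $Q(F((s)))=Q(F[[s]])$. So there is a reduction map $Q(F((s)))\to Q(F)$, written $P\mapsto\bar P$.

\begin{lemma}\label{newton}
If $P\approx P'$ in $Q(F((s)))$, then $\bar P\approx\bar P'$ in $Q(F)$.
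\end{lemma}

\begin{proof}
Put $K=F((s))$. We may assume that $P=f(0)$ and $P'=f(\infty)$ for a good curve $f$ over $K$. Regard $Q$ as a subvariety of $\PP^n$, and write $f$ in homogeneous coordinates as
\[
f=[w_0+w_1t+\dots+w_rt^r],\qquad w_l\in K^{n+1},\quad w_0\ne0,\quad w_r\neq0.
\]
For each nonzero $w_l$, let $s^{e_l}\xi_l$ be its term of lowest order in $s$, with $0\neq\xi_l\in F^{n+1}$. Then $\bar P=[\xi_0]$ and $\bar P'=[\xi_r]$. The Newton polygon, that is, the lower convex hull of the points $(l,e_l)$, runs from $l=0$ to $l=r$. So it suffices to find, for each edge with ends at $l=i$ and $l=j>i$, a good curve over $F$ joining $[\xi_i]$ to $[\xi_j]$.

Write the slope of the edge as $-a/b$, where $a,b$ are integers and $b$ is positive and even. Let $I$ be the set of indices $l$ at which $be_l+al$ is minimal. Its least element is $i$ and its greatest is $j$. The substitution
\[
s=\sigma^b,\qquad t=\sigma^a\tau
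\]
embeds $K(t)$ in $F(\tau)((\sigma))$. As $\psi$ is anisotropic over $F(\tau)$, the image of $f$ lies in $Q(F(\tau)[[\sigma]])$. Its reduction modulo $\sigma$ is the rational curve
\[
g=\Big[\sum_{l\in I}\xi_l\tau^l\Big]\in Q(F(\tau)),
\]
which satisfies $g(0)=[\xi_i]$ and $g(\infty)=[\xi_j]$.

Since $f$ is good, $\theta(f)$ is represented by $s^ec$ for some $e\in\mathbb Z$ and $c\in F[[s]]^*$. The substitution makes $s$ a square, so over $F(\tau)((\sigma))$ the unit $c$ also represents $\theta(f)$. By Lemma \ref{special}(2), its residue $\bar c\in F^*$ represents $\theta(g)$. Thus $g$ is good.
\end{proof}

\subsection{Stabilization}\label{sec:stab}

We now allow $F$ to be any extension of $k_0$. Call $P,P'\in Q(F)$ \emph{related} if $\theta(P)=\theta(P')$ and, in case $\psi_F$ is anisotropic, also $P\approx P'$. This is an equivalence relation.

\begin{proposition}\label{induction}
If $P,P'\in Q(F)$ satisfy $[P]_m=[P']_m$ for some $m\geq0$, then they are related.
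\end{proposition}

\begin{proof}
We use induction on $m$, for all fields $F$ at once. The case $m=0$ is trivial. Assume the statement for $m$. Since $Q(F)\to\cS^m(Q)(F)$ is surjective, the statement for $m+1$ reduces to the case
\[
[P]_m=h(0),\qquad[P']_m=h(1),\qquad h\in\cS^m(Q)(\A^1_F).
\]
Lift $h$ to $f\in Q(F(t))$ at the generic point, and to $g_p\in Q(\cO_p)$ at each closed point $p$. Then $[f]_m=[g_p]_m$ over $K_p$. By the induction hypothesis,
\begin{equation}\label{eq:related}
f\text{ and }g_p\text{ are related in }Q(K_p)\text{ for every }p.
\end{equation}
Also $[P]_m=[\bar g_0]_m$ and $[P']_m=[\bar g_1]_m$. So $P$ is related to $\bar g_0$ and $P'$ to $\bar g_1$, and it remains to show that $\bar g_0$ and $\bar g_1$ are related.

By \eqref{eq:related} and Lemma \ref{local}, the curve $f$ is good. Let $c\in F^*$ represent $\theta(f)$. Then $c$ represents $\theta(g_0)$ and $\theta(g_1)$, so Lemma \ref{special}(2) gives $\theta(\bar g_0)=\theta(\bar g_1)$.

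Suppose now that $\psi_F$ is anisotropic, and let $p\in\{0,1\}$. Then $\psi$ is anisotropic over $K_p\subset F((s))$, where $s=t-p$. By \eqref{eq:related}, we have $f\approx g_p$ in $Q(K_p)$, and hence in $Q(F((s)))$. Lemma \ref{newton} gives $f(p)\approx\bar g_p$. Since $f$ is good, we conclude that
\[
\bar g_0\approx f(0)\approx f(1)\approx\bar g_1.\qedhere
\]
\end{proof}

\begin{theorem}\label{precise}
Let $F\supset k_0$ be finitely generated over $k$.
\begin{enumerate}
\item If $\psi_F$ is isotropic, then $\pz(Q)(F)=\cS(Q)(F)$, and $\theta$ induces a bijection from this set to $A(F)$.
\item If $\psi_F$ is anisotropic, then $\pz(Q)(F)=\cS^2(Q)(F)=Q(F)/\!\approx$.
\end{enumerate}
\end{theorem}

\begin{proof}
All these sets are quotients of $Q(F)$. By Theorem \ref{brs}, two points have the same image in $\pz(Q)(F)$ if and only if $[P]_m=[P']_m$ for some $m$. By Proposition \ref{induction}, such points are related. Conversely, related points satisfy $[P]_1=[P']_1$ in case (1), by Proposition \ref{iso}. In case (2), $P\approx P'$ implies $[P]_2=[P']_2$, by Proposition \ref{aniso}. The surjectivity of $\theta$ in (1) is part of Proposition \ref{iso}.
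\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\psi$ is isotropic, it represents $1$. So we may take $k_0=k$, and part (1) is Theorem \ref{precise}(1).

For part (2), if $Q(F)=\emptyset$, then its quotients $\pz(Q)(F)$ and $\cS^2(Q)(F)$ are both empty. Otherwise take $k_0=F$. Theorem \ref{precise} shows that $\pz(Q)(F)$ equals $\cS(Q)(F)$ or $\cS^2(Q)(F)$. In either case it equals $\cS^2(Q)(F)$, by Theorem \ref{brs}. The last assertion is Lemma \ref{strict} with $F=k_0=k$.
\end{proof}

\section{Characterization of $\A^1$-connected quadrics}\label{sec:connected}

We first express $\A^1$-connectedness as a condition on isotropy, and then translate that condition into Witt indices.

\begin{proposition}\label{criterion}
Suppose that $Q(k)\neq\emptyset$, and take $k_0=k$. Then $Q$ is $\A^1$-connected if and only if
\begin{itemize}
\item[$(*)$] $\phi_F$ is isotropic for every finitely generated $F/k$ such that $\psi_F$ is isotropic.
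\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $\psi_F$ is isotropic and $\phi_F$ is not. Then $t\notin N(F(t))$ by Lemma \ref{dvr}(2). So $\pz(Q)(F(t))\cong A(F(t))$ has more than one element.

Conversely, assume $(*)$. By Lemma \ref{morel}, it suffices to show that $\pz(Q)(F)$ is a point for every finitely generated $F/k$. If $\psi_F$ is isotropic, this set is $A(F)$, which is trivial. Suppose that $\psi_F$ is anisotropic. By $(*)$ and Lemma \ref{dvr}(1), a rational curve over $F$ is regular at every $p$ with $\phi_{F(p)}$ anisotropic. So every rational curve over $F$ is good, by Lemma \ref{local}. Any two points of $Q(F)$ lie in a two-dimensional subspace of $F^n$. This subspace meets $Q$ in a smooth conic, and a parametrization of the conic passes through both points. Hence $Q(F)/\!\approx$ is a point, and Theorem \ref{precise}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
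If $Q$ is $\A^1$-connected, then $Q(k)\ne\emptyset$. The same holds if $\kappa$ is isotropic, since $\psi$ then represents $1$. So we may assume that $Q(k)\neq\emptyset$ and use Proposition \ref{criterion}. We have $\kappa\cong\langle1,-1\rangle\perp-\phi$, so $i_0(\kappa)=1+i_0(\phi)$.

If $\phi$ is isotropic, then $(*)$ and condition (1) both hold. If $\phi$ is anisotropic and $\psi$ is isotropic, then $(*)$ fails, and so do (1) and (2).

There remains the case where $\psi$ is anisotropic, so that $i_0(\kappa)=1$. Suppose that $i_1(\psi)\geq2$. By Proposition \ref{witt}(1), whenever $\psi_F$ is isotropic it has a totally isotropic plane. This plane meets the hyperplane $x=0$ nontrivially, so $(*)$ holds. If $i_1(\psi)=1$, then $\phi$ stays anisotropic over $k(\psi)$ by Proposition \ref{witt}(2), so $(*)$ fails.
\end{proof}

\end{document}
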